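# Localization and the onset of glassy order in dissipative quantum $p$-spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-level systems with random $p$-spin interactions of strength $J$, $p\ge3$, each coupled with strength $\alpha$ to a bath of oscillators. The spins are discrete and no replica Ansatz is made. For Ohmic and subOhmic baths we prove that the zero-temperature threshold for equilibrium glassy order vanishes exactly at the coupling $\alpha_c$ at which a single spin localizes. Below $\alpha_c$ the system is paramagnetic for small $J$. At $\alpha_c$ and above, every $J>0$ produces a glass. The threshold is at most of order $(\alpha_c-\alpha)^{1/2}$. For an Ohmic bath it equals the inverse susceptibility of one spin, up to a power of a logarithm.

## 1. Introduction

A two-level system (TLS) in an Ohmic or subOhmic environment stops tunneling at zero temperature once the coupling $\alpha$ exceeds a critical value $\alpha_c$ [1,2]. In imaginary time this is the ordering transition of a long-range Ising chain, for which many rigorous results are available [3–6].

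Much less is known when the TLS interact. Cugliandolo, Grempel, Lozano, Lozza and da Silva Santos [7] argued that random interactions should turn the localized phase into a glass, with a quantum critical point at $J=0$, $\alpha=\alpha_c$. They studied a spherical version of the model with replica and real-time methods. For $p=3$ and a bath exponent $s<1/2$, a low-frequency approximation gave a dynamic threshold proportional to $(\alpha_c-\alpha)^{1/2}$. Spherical spins do not localize in an Ohmic bath, and the vanishing of the threshold at $\alpha_c$ for discrete spins was left as a conjecture. A later numerical study of discrete spins [8] found that the bath favors the glass, but did not reach zero temperature.

The closest rigorous work concerns systems without a bath. There is a Parisi formula for the free energy [9]. For $p=2$, glassy order is known at weak transverse field [10], and Manai and Warzel recently proved its absence at strong field, at all temperatures [11]. Their method linearizes a pair interaction and does not cover $p\ge3$.

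Here we prove the equilibrium form of the conjecture of Ref. [7] for discrete spins and every $p\ge3$, and we bound the rate at which the threshold vanishes. The main new estimate is that the spin autocorrelation lies within $C(J\tau)^{-2/p}$ of its plateau, whatever the bath. A spin that decorrelates more slowly than this on its own must therefore freeze.

Several tools are borrowed. The time independence of replica overlaps was noted in replica theory by Bray and Moore [12]. We use the cavity method as presented in Ref. [13], and a convexity argument for the self-overlap familiar from vector spin glasses [14]. For a single spin we adapt to continuous time the duplication of variables [15], the enhancement argument [16], and the lattice proofs of sharpness [17].

Section 2 defines the model and states the results. Section 3 treats one TLS and Section 4 the interacting system. In Section 5 we locate the quantum phase transition for each type of bath. We conclude in Section 6.

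## 2. The model

We set $\hbar$ and the cutoff frequency equal to one and take

$$H=-\Delta\sum_{i=1}^N\sigma_i^x-JV(\sigma^z)+\sum_{i,\ell}\left[\omega_\ell a_{i\ell}^\dagger a_{i\ell}-g_\ell\,\sigma_i^z(a_{i\ell}+a_{i\ell}^\dagger)\right].\tag{2.1}$$

Here $V(\sigma)=T(\sigma,\dots,\sigma)$, and $T$ is the $p$-linear form with independent centered Gaussian coefficients of variance $N^{1-p}$. We write $\mathbb E$ for the disorder average and $x\cdot y=N^{-1}\sum_ix_iy_i$. The spectral measure $\sum_\ell g_\ell^2\delta_{\omega_\ell}$ is taken to the continuum limit

$$\rho(d\omega)=\alpha\,\omega^se^{-\omega}d\omega/\Gamma(1+s).$$

Throughout, $\alpha,\Delta,J,s>0$ and $p\ge3$. Up to the normalization of $\alpha$ and $J$ and terms with repeated indices, this is the TLS model of Ref. [7].

After the oscillators are traced out, each spin is a $\beta$-periodic path $\sigma_i(\tau)=\pm1$. A path with $n$ flips has weight $\Delta^nd\tau_1\cdots d\tau_n$, and the Gibbs factor is

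$$\exp\Big[\frac12\sum_i\iint K(\tau-\tau')\sigma_i(\tau)\sigma_i(\tau')+J\int V(\sigma(\tau))\Big],\tag{2.2}$$

$$K(\tau)=\sum_{n\in\mathbb Z}\int\rho(d\omega)e^{-\omega|\tau+n\beta|}=\alpha\sum_{n\in\mathbb Z}k(\tau+n\beta),\qquad k(\tau)=(1+|\tau|)^{-1-s}.$$

The operator estimates below are uniform in the number of oscillators, so they hold for this measure.

For one TLS, let $\chi_\beta=\int_0^\beta\langle\sigma(0)\sigma(\tau)\rangle d\tau$. Let $G(\tau)$ be its zero-temperature correlation, defined with kernel $\alpha k$ on growing intervals with free ends. We put

$$\chi=\int_{\mathbb R}G,\qquad q_{\rm loc}=\inf_\tau G(\tau),\qquad \alpha_c=\inf\{\alpha:q_{\rm loc}>0\}.$$

It is known that $0<\alpha_c<\infty$ for $s\le1$, and that $\alpha_c=\infty$ for $s>1$ [3–5].

Glassy order is measured by

$$\mathcal O_N=N^{-2}\sum_{i,j}\mathbb E\langle\sigma_i^z\sigma_j^z\rangle^2,\qquad \mathcal O=\liminf_{\beta\to\infty}\liminf_{N\to\infty}\mathcal O_N .$$

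Independent spins have $\mathcal O_N=1/N$ even when they are localized. We call the system *glassy* if $\mathcal O>0$, and *paramagnetic* if $\mathcal O_N\to0$ for all large $\beta$. Let $J_-$ be the largest value below which it is always paramagnetic, and $J_+$ the smallest value above which it is always glassy. Every zero-temperature transition between the two phases lies in $[J_-,J_+]$.

**Result 1.** *There are constants $c_p,C_p>0$, depending only on $p$, such that:*

*(a) if $J\chi_\beta\le c_p$, then $\mathcal O_N\to0$ at that $\beta$;*

*(b) $\mathcal O\ge[G(\tau)-C_p(J\tau)^{-2/p}]_+^p$ for every $\tau>0$.*

*Moreover,*

$$\frac{c_p}{\chi}\le J_-\le J_+\le\frac{C_p^{p/2}}{A},\qquad A=\sup_{\tau>0}\tau G(\tau)^{p/2}.\tag{2.3}$$

**Result 2.** *Let $0<s\le1$. Then $J_->0$ for $\alpha<\alpha_c$, and $J_+=0$ for $\alpha\ge\alpha_c$. As $\alpha\uparrow\alpha_c$, with $C$ depending on $p,s,\Delta$:*

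*(a) $J_+\le C(\alpha_c-\alpha)^{1/2}$;*

*(b) for $s=1$, $\;c_p/\chi\le J_-\le J_+\le C(\ln\chi)^{p/2-1}/\chi$;*

*(c) for $\frac{p-2}{p-1}<s<1$, $\;J_+\le C(\alpha_c-\alpha)^\zeta$ with $\zeta=\frac{2-p(1-s)}{2s}>\frac12$.*

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3. A single two-level system

### 3.1 Correlation inequalities

In this section $\sigma_x$ is the spin at time $x$. A chain with a kernel $\mathcal K\ge0$ is a limit of lattice Ising ferromagnets, so it inherits the following inequalities [18].

* **Griffiths.** Even correlations are nonnegative and positively correlated. They increase with $\mathcal K$, with the domain, with the modulus of a uniform field $h$, and with $1/\Delta$. For $h\ge0$ this holds for all correlations.
* **GHS.** The magnetization $M(h)$ is concave for $h\ge0$.
* **Lebowitz.** At $h=0$, $\langle\sigma_a\sigma_b;\sigma_x\sigma_y\rangle\le\langle\sigma_a\sigma_x\rangle\langle\sigma_b\sigma_y\rangle+\langle\sigma_a\sigma_y\rangle\langle\sigma_b\sigma_x\rangle$.
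* **Simon–Lieb.** For lattice couplings $\mathcal J\ge0$, zero field, and a subsystem $S\ni a$,
$$\langle\sigma_a\sigma_y\rangle\le1_{y\in S}\langle\sigma_a\sigma_y\rangle_S+\sum_{z\in S,\,z'\notin S}\langle\sigma_a\sigma_z\rangle_S\tanh(\mathcal J_{zz'})\langle\sigma_{z'}\sigma_y\rangle .$$

Let $G[\mathcal K]$ and $\chi[\mathcal K]$ be the correlation and susceptibility on the circle. The Lebowitz inequality gives, for infinitesimal and then for finite changes,

$$\|\delta G\|_1\le\chi[\mathcal K]^2\|\delta\mathcal K\|_1,\qquad \big|\chi[\mathcal K]^{-1}-\chi[\mathcal K']^{-1}\big|\le\|\mathcal K-\mathcal K'\|_1.\tag{3.1}$$

Let $S\ni0$ be a finite union of intervals with free ends. Let $G_S(z)$ be its correlation between $0$ and $z$, and $\chi_S=\int_SG_S$. The Simon–Lieb inequality gives

$$\chi_\beta\le\chi_S+\varphi(S)\chi_\beta,\qquad \varphi(S)=\sum_{z\in\partial S}G_S(z)+\int_Sdz\int_{S^c}dz'\,G_S(z)K(z-z').\tag{3.2}$$

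Take $S=[-L,L]$ and let $\beta\to\infty$. Then $\varphi(S)$ is asymptotically at most

$$\varphi_L=2G(L)+\frac{4\alpha}{s}\int_0^L\frac{G(z)\,dz}{(1+L-z)^s}.\tag{3.3}$$

Together with the Griffiths inequality this shows that, whenever $\varphi_L<1$,

$$\chi\le\liminf\chi_\beta\le\limsup\chi_\beta\le(1-\varphi_L)^{-1}\int_{-L}^LG.\tag{3.4}$$

If $\chi<\infty$, then $\varphi_L\to0$ along a sequence. The first inequality needs no condition, so $\chi_\beta\to\chi$ in all cases. By (3.1), $1/\chi$ is then Lipschitz in $\alpha$ with constant $\|k\|_1=2/s$.

### 3.2 Two copies of the chain

Take independent copies $\sigma,\sigma'$, with joint expectation $\mathsf E$, and set $u=(\sigma+\sigma')/2$, $v=(\sigma-\sigma')/2$. The flips of either copy cut time into pieces. On these pieces, alternately, $u=\pm1$, $v=0$ and $v=\pm1$, $u=0$. We call the cuts, together with the types of the pieces, the *pattern*.

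The joint Gibbs factor is $\exp[\iint\mathcal K(uu+vv)+2h\int u]$. Given the pattern, the signs on the $u$-pieces and on the $v$-pieces therefore form two independent finite Ising ferromagnets.

Let $u_t,v_t$ be the signs adjacent to a cut $t$. The number of flips of $\sigma'$ minus that of $\sigma$ is $\sum_tu_tv_t$. We now use ${\rm Cov}(F,F_1)=\frac12\mathsf E(F-F')(F_1-F_1')$. For $M=\langle\sigma_0\rangle$ it gives

$$\delta M=2\iint\delta\mathcal K(x-y)\,\mathsf E[v_0v_xu_y],\qquad-\Delta\partial_\Delta M=\mathsf E\sum_tv_0v_tu_t,\qquad\partial_hM=2\int\mathsf E[v_0v_x].\tag{3.5}$$

For $g=\langle\sigma_a\sigma_b\rangle$ at $h=0$, the symmetry $u\leftrightarrow v$ gives

$$\delta g=4\iint\delta\mathcal K(x-y)\,\mathsf E[u_au_xv_bv_y],\qquad-\Delta\partial_\Delta g=2\,\mathsf E\sum_tu_au_tv_bv_t.\tag{3.6}$$

### 3.3 Short-range and long-range couplings

The random interactions will add a short-range term to the kernel. We show that such a term acts like an increase of $\alpha$.

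Fix $\tau_0>0$ and take $\mathcal K=\alpha k+w1_{|\tau|\le\tau_0}$ on an interval $\Lambda$. Let $a$, $b$ and the ends of $\Lambda$ be multiples of $\tau_0$. We claim that

$$\partial_\alpha g+|\Delta\partial_\Delta g|\le C\partial_wg\le C^2\partial_\alpha g.\tag{3.7}$$

The constant is independent of $a,b,\Lambda$. It is uniform for $0\le w\le1$ and for $\alpha,\Delta$ in compact subsets of $(0,\infty)$. The second inequality is immediate from (3.6).

For the first, consider a window $I=(n\tau_0,(n+1)\tau_0)$ and condition on the pattern in $O=\Lambda\setminus I$. The interaction energy involving $I$ is bounded. If $I$ contains no cut, the signs at its two ends are tied, which multiplies the weight by a factor between 1 and 2. Hence the cuts in $I$ have a density bounded above and below with respect to a Poisson process of rate $2\Delta$ conditioned on parity.

Let $\langle\cdot\rangle_O$ refer to the two ferromagnets with $I$ removed, and define

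$$U=\sum_{z\in\partial I}\langle u_au_z\rangle_O+\int_Ok(z-n\tau_0)\langle u_au_z\rangle_O\,dz.$$

Define $U'$ in the same way with $v_b$ and $v_z$. Note that $\mathcal K(z-x)$ is comparable to $k(z-n\tau_0)$ for all $x\in I$.

*Upper bound.* For any pattern in $I$ and any $x\in I$, the Simon–Lieb inequality gives

$$\langle u_au_x\rangle\le CU,\qquad\langle v_bv_y\rangle\le1_{y\in O}\langle v_bv_y\rangle_O+CU'.$$

The conditional mean number of cuts in $I$ is bounded. So the terms of (3.6) with $x\in I$ or $t\in I$ contribute at most $C\,\mathsf E[UU']$ to the left side of (3.7).

*Lower bound.* With conditional probability at least $c$, the window has three or four cuts, according to parity, and all its pieces have length at least $\tau_0/6$. It then contains a $u$-piece and a $v$-piece that do not touch $\partial I$. Let $x$ lie in this $u$-piece.

If $z\in\partial I$ is of type $u$, the piece containing $z$ is coupled to that of $x$ with strength at least $c$. Thus

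$$\langle u_au_x\rangle\ge\langle u_au_z\rangle\langle u_zu_x\rangle\ge c\langle u_au_z\rangle_O.$$

Alternatively, keep only the bonds within $O$ and those from $O$ to the piece of $x$. If $\psi$ is the bounded field that $O$ exerts on this piece, then

$$\langle u_au_x\rangle\ge\frac{\langle u_a\sinh\psi\rangle_O}{\langle\cosh\psi\rangle_O}\ge c\langle u_a\psi\rangle_O.$$

Adding these bounds gives $\langle u_au_x\rangle\ge cU$. Likewise $\langle v_bv_y\rangle\ge cU'$ on the inner $v$-piece. The terms with $x,y\in I$ therefore contribute at least $c\,\mathsf E[UU']$ to $\partial_wg$. Summing over windows proves (3.7).

Integrating (3.7) and letting $\Lambda$ grow, we obtain

$$G_{\alpha,w}(n\tau_0)\ge G_{\alpha+w/C,\,0}(n\tau_0),\qquad 0\le w\le1.\tag{3.8}$$

### 3.4 The localization transition

We now show that $\chi$ is finite for all $\alpha<\alpha_c$. Work on the circle with kernel $K$ and $h>0$. Given the pattern, use the Fortuin–Kasteleyn representation for the $u$-ferromagnet, with a ghost spin representing the field. Let $\mathcal C$ be the union of the pieces connected to the ghost, and let $S$ be its complement. Given the bonds, $u_y$ has mean $1_{y\in\mathcal C}$. In particular, $0\in S$ with probability $1-M$.

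Condition on $\mathcal C$. The closed bonds from $S$ to $\mathcal C$ and to the ghost contribute $\exp(-\int_S\lambda u^2)$, where $\lambda(x)=2h+2\int_{\mathcal C}K(x-y)dy$. The law on $S$ is thus that of two zero-field chains, with this extra factor and with $\sigma=-\sigma'$ on $\partial S$.

Since $u^2=(1+\sigma\sigma')/2$, the change $\sigma'\to-\sigma'$ turns both modifications into ferromagnetic couplings between the chains. The Griffiths inequality gives

$$\mathsf E[v_0v_x\mid\mathcal C]\ge\tfrac12G_S(x),\qquad 0,x\in S.$$

Inserting this in (3.5) and using GHS, we find $\mathsf E[1_{0\in S}\chi_S]\le\partial_hM\le1/h$. With (3.2), the same substitution yields

$$(\alpha\partial_\alpha-2\Delta\partial_\Delta)M\ge\mathsf E[1_{0\in S}\,\varphi(S)]\ge1-M-\frac1{h\chi_\beta}.\tag{3.9}$$

Suppose that $\chi=\infty$ at $(\alpha_0,\Delta)$, and integrate (3.9) along $(\alpha_0e^t,\Delta e^{-2t})$. For tunneling amplitude $\Delta e^{-2t}$ and any $\alpha\ge\alpha_0e^t$, we get $\liminf_\beta M\ge1-e^{-t}$ for every $h>0$.

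To pass to zero field, note that the zero-field pressure of long intervals is convex in $\alpha$. Its derivative, where it exists, is $\frac12\int kG$. The pressure on the circle differs from it by at most $h+o(1)$. For almost every $\alpha$, convexity therefore gives $\int k(\tau)\langle\sigma_0\sigma_\tau\rangle_{\beta,h}\,d\tau\to\int kG$ as $\beta\to\infty$ and then $h\to0$.

In this limit $\langle\sigma_0\sigma_\tau\rangle_{\beta,h}$ is at least $\max\{G(\tau),(1-e^{-t})^2\}$. Fatou's lemma forces $G\ge(1-e^{-t})^2$ almost everywhere. The inequality $G(\tau+\tau')\ge G(\tau)e^{-2\Delta|\tau'|}$ shows that $G$ is continuous, and that a positive lower bound at the multiples of $\tau_0$ suffices for $q_{\rm loc}>0$.

By (3.7), we can restore $\Delta$ at the cost of raising $\alpha$ by $Ct$. Since $t$ is arbitrarily small, $q_{\rm loc}>0$ for every $\alpha>\alpha_0$. Conversely, $q_{\rm loc}>0$ implies $\chi=\infty$. With the Lipschitz bound on $1/\chi$ we conclude that

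$$\frac{s}{2(\alpha_c-\alpha)}\le\chi<\infty\qquad\text{for }\alpha<\alpha_c.\tag{3.10}$$

## 4. Cavity solution

### 4.1 Formalism

We keep $\beta$ fixed. For replicas $\sigma^a$ of the paths, with time averages $\bar\sigma^a$, define

$$R_{ab}(\tau,\tau')=\sigma^a(\tau)\cdot\sigma^b(\tau'),\qquad R_{ab}=\bar\sigma^a\cdot\bar\sigma^b.$$

We embed the bath in a family. Let $K_n$, $n\ge1$, be the kernel of the spectral measure $e^{-n\omega}\rho$. For small $\epsilon>0$ set

$$K_x=K+\sum_nx_nK_n,\qquad|x_n|\le\epsilon2^{-n}.$$

Each $K_x$ describes an oscillator bath, and $|K_x-K|\le\epsilon K$.

The $K_n$ span a dense subspace of the even functions in $L^2$ of the circle. Indeed, let an even function with Fourier coefficients $\phi_j$ be orthogonal to all of them. By the Weierstrass theorem, $\sum_j\phi_j/(\omega^2+\omega_j^2)=0$ for all $\omega>0$, where $\omega_j=2\pi j/\beta$. The residues at the poles then give $\phi_j=0$.

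*Time dependence of the overlaps.* Let $B$ be a real function of the $\sigma_i^z$ and the oscillator positions, and let $\hat B_j$ be the Fourier coefficients of $B(\tau)$. The spectral representation gives the standard sum rule bound

$$\langle|\hat B_j|^2\rangle\le\frac{\langle[B,[H,B]]\rangle}{\beta\omega_j^2},\qquad j\ne0.\tag{4.1}$$

The random interaction commutes with $B$ and drops out.

For $B=a\cdot\sigma^z$ with $|a_i|\le1$, the double commutator is at most $4\Delta/N$. We sum (4.1) over $j$ and apply it to each replica in turn. This gives $R_{12}(\tau,\tau')-R_{12}\to0$ in mean square. In particular $\mathcal O_N=\mathbb E\langle R_{12}^2\rangle+o(1)$.

Next take $B=N^{-1}\sum_i\sigma_i^zY_i$. Here $Y_i$ is the linear combination of positions in the $i$-th bath whose free correlation with the bath force is $K_n$. Given the spins, $Y_i$ is Gaussian with bounded mean and variance, so the expected double commutator is again $O(1/N)$. The conditional mean of $B(\tau)$ is

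$$\int K_n(\tau-\tau')R_{11}(\tau,\tau')\,d\tau'.$$

By (4.1) and Jensen's inequality, this quantity is asymptotically independent of $\tau$. By density, the same holds with $K_n$ replaced by $\cos\omega_l\tau$.

Let $\hat R_{j,l}$ be the Fourier coefficients of $R_{11}(\tau,\tau')$. Fix $j\neq0$ and put $b_l=\hat R_{j-l,l}$. We have just shown that $b_l+b_{-l}\to0$. Symmetry of $R_{11}$ gives $b_{-l}=b_{l+j}$, so $b_l+b_{l+j}\to0$. Since $\sum_l|b_l|^2\le1$, every $b_l$ tends to zero. High frequencies are uniformly negligible, by (4.1) with $B=\sigma_i^z$. Thus $R_{11}(\tau,\tau')$ is asymptotically a function of $\tau-\tau'$, in mean square.

*Regular baths.* The functions $f_N(x)=N^{-1}\mathbb E\ln Z_N$ are convex and equicontinuous. Every subsequence therefore has a further subsequence along which they converge uniformly to some $f$. We work along it.

Call $x$ *regular* if no coordinate is at the end of its range and all partial derivatives of $f$ exist at $x$. Almost every point of any box with nondegenerate sides is regular, for the uniform product measure.

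The variance of $N^{-1}\ln Z_N$ is at most $\beta^2J^2/N$. At a regular point, the exponential Chebyshev inequality then shows that $\frac12\iint K_nR_{11}$ converges in probability to $\partial_nf$. By density and the preceding estimates,

$$R_{11}(\tau,\tau')\to Q(\tau-\tau')=\sum_jQ_je^{i\omega_j(\tau-\tau')}$$

in mean square. The function $Q$ is nonrandom and is determined by $\nabla f(x)$.

We shall return to $x=0$ by the following observation.

**(T)** *Let $a$ have finitely many nonzero entries, and suppose $\sum_na_n\partial_nf\ge\lambda$ at all regular points near $0$. Then both one-sided derivatives of $f(ta)$ at $t=0$ are at least $\lambda$, and $\liminf\sum_na_n\partial_nf_N(0)\ge\lambda$.*

Indeed, Fubini's theorem gives $f(x)-f(x-ta)\ge\lambda t$ for small $t>0$ and almost every $x$ in a small box. Let the box shrink to $0$ and use convexity.

*Properties of $Q$.* The function $Q$ is the limit of $\mathbb E\langle\sigma_1(0)\sigma_1(\tau)\rangle$. By the spectral representation it is nonnegative, even, and convex on $[0,\beta]$, and $Q(\tau)\ge1-2\Delta|\tau|$. For $j\ge0$ the coefficients $Q_j$ are nonnegative and nonincreasing, while $j^2Q_j$ is nondecreasing. We denote the plateau by

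$$q=Q(\beta/2)=\min Q\le Q_0.$$

For any product $B$ of the $\sigma_i^z$ we have $\langle B\rangle^2\le\langle B(0)B(\tau)\rangle$. Summing over all products of $n$ spins gives $\limsup\mathbb E\langle R_{12}^n\rangle\le q^n$ for every $n$. Hence $|R_{12}|\le q$ in the limit.

### 4.2 Low-energy properties

Fix a regular $x$, and pass to a subsequence along which $\mathbb E\langle R_{12}^p\rangle\to r\ge0$. In Sections 4.2–4.4, $C$ depends only on $p$.

A standard net argument shows that $N^{-1}\sup_{|y_l|\le1}|T(y_1,\dots,y_p)|$ has second moment at most $\kappa^2$, where $\kappa$ depends only on $p$. Let each $y_l$ be a real vector formed from finitely many Fourier modes $\hat\sigma_j$ of the path. Gaussian integration by parts gives

$$\frac1N\mathbb E\langle T(y_1,\dots,y_p)\rangle=J\int_0^\beta d\tau\,\mathbb E\Big\langle\prod_ly_l^1\cdot\sigma^1(\tau)-\prod_ly_l^1\cdot\sigma^2(\tau)\Big\rangle.\tag{4.2}$$

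In the limit, the left side is at most $\kappa\prod_l\lim|y_l|$. The second product vanishes if some $y_l$ contains no zero mode. We make three choices.

1. Taking all $y_l=\bar\sigma$ gives
$$\beta J(Q_0^p-r)\le\kappa Q_0^{p/2}.\tag{4.3}$$

2. Taking $y_1=y_2=\hat\sigma_1+\hat\sigma_{-1}$ and the others equal to $\bar\sigma$ gives
$$\beta JQ_1Q_0^{(p-2)/2}\le\kappa.\tag{4.4}$$

3. If $Q_n>0$, taking all $y_l=\sum_{1\le|j|\le n}\hat\sigma_j/Q_j$ gives $\beta J\mathcal N_n\le\kappa(2n/Q_n)^{p/2}$. Here $\mathcal N_n$ counts the $p$-tuples with $1\le|j_l|\le n$ and zero sum, so $\mathcal N_n\ge n^{p-1}/C$ for $n\ge2$. Together with $Q_1\le4Q_2$, this gives
$$Q_n\le C(\beta J)^{-2/p}n^{2/p-1},\qquad n\ge1.\tag{4.5}$$

By convexity, $D=Q-q$ is a positive mixture of the functions $(t-|\tau|)_+$ with $t\le\beta/2$. Such a function has Fourier coefficients $2(1-\cos\omega_jt)/(\beta\omega_j^2)$. They are nonnegative, and at least $4t^2/(\pi^2\beta)$ for $1\le j\le\beta/2t$. It follows that $\|D\|_1\le\pi^2\beta Q_1/4$ and

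$$Q(\tau)-q\le\pi^2\sum_{1\le j\le\beta/2\tau}Q_j\le C_p(J\tau)^{-2/p},\qquad0<\tau\le\beta/2.\tag{4.6}$$

This is the estimate announced in the Introduction.

The kernel generated by the interactions will be $W=pJ^2(Q^{p-1}-q^{p-1})\ge0$. We use (4.4), (4.6), $D\le1$ and $2(p-1)/p>1$ to find

$$\|W\|_1\le CJ^2\big(q^{p-2}\|D\|_1+\|D^{p-1}\|_1\big)\le CJ.\tag{4.7}$$

### 4.3 The effective single-spin problem

Split off the last spin, $\xi(\tau)=\sigma_N(\tau)$, and let $V'$ be the part of $V$ that does not contain it. The other spins, with interaction $V'$, form the cavity system. Its $\mathbb E\ln Z$ differs from that of the full system by $O(1)$. Section 4.1 therefore applies to it, with the same $f$ and $Q$.

Along a further subsequence, the array of its overlaps converges in law. The limit is exchangeable and positive semidefinite. By the Dovbysh–Sudakov theorem [13], it has the form $R_{ab}=m_a\cdot m_b$ for $a\ne b$, where the $m_a$ are independent samples from a random probability measure $\mu$ on a Hilbert space. The bound $|R_{12}|\le q$ implies $|m|^2\le q$ on the support of $\mu$.

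Let $\nu_x$ be the single-spin measure with kernel $K_x$. The full Gibbs measure is the product of the cavity measure and $\nu_x$, reweighted by $e^X$ with $X=J\int(V-V')$. The Gaussian process $X$ is independent of $V'$ and has the bounded covariance

$$\mathbb EX^aX^b=pJ^2\iint R_{ab}(\tau,\tau')^{p-1}\xi^a(\tau)\xi^b(\tau')+O(1/N).$$

Reweighted averages converge when these covariances and the overlaps converge jointly in law. As in Ref. [13], one truncates $X$, with a uniformly small error, and approximates the inverse normalization by a polynomial. Only bounded continuous functions of finitely many covariances and overlaps then remain.

Let $y(m)$ be a centered Gaussian field of covariance $pJ^2(m\cdot m')^{p-1}$. For $\theta\le q$ put

$$W^\theta=pJ^2(Q^{p-1}-\theta^{p-1}).$$

This kernel is nonnegative, and it is positive semidefinite because $D$ is. The limiting covariances are those of $y(m)\int\xi$ plus a Gaussian term of variance $\iint W^{|m|^2}\xi\xi$, independent for each replica. Averaging over that term, we find that $(m,\xi)$ has limiting law proportional to

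$$\mu(dm)\,\nu_x(d\xi)\exp\Big[\frac12\iint W^{|m|^2}\xi\xi+y(m)\int\xi\Big].\tag{4.8}$$

We use (4.8) in two forms, $\theta=|m|^2$ and $\theta=q$. In the second form the nonnegative constant $W^{|m|^2}-W^q$ is linearized by one more Gaussian variable, which is included in the thermal average. In either form, $\xi$ is conditionally a ferromagnetic chain with kernel $K_x+W^\theta$ in a *static* field $h$. Let $M$ be its conditional magnetization. Integration by parts in the Gaussian variables gives

$$\mathbb E\langle hM\rangle=p\beta J^2\,\mathbb E\big\langle\theta^{p-1}\bar\xi^{\,2}-R_{12}^{p-1}\bar\xi_1\bar\xi_2\big\rangle,\tag{4.9}$$

where subscripts on $\bar\xi$ label replicas.

Finally, all sites are equivalent. For any polynomial $\Psi$ in the off-diagonal overlaps, this gives

$$\mathbb E\langle\xi(0)\xi(\tau)\rangle=Q(\tau),\qquad\mathbb E\langle\bar\xi_1\bar\xi_2\Psi\rangle=\mathbb E\langle R_{12}\Psi\rangle,\qquad\mathbb E\langle\bar\xi_1^{\,2}\Psi\rangle=Q_0\,\mathbb E\langle\Psi\rangle.\tag{4.10}$$

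### 4.4 The paramagnetic phase

Assume $J\chi_\beta\le c_p$, with $c_p$ small, and choose $\epsilon$ so that $\epsilon\|K\|_1\chi_\beta\le1/4$. Whenever $\|W^\theta\|_1\chi_\beta\le1/4$, Eq. (3.1) bounds the susceptibility of the effective chain by $2\chi_\beta$. The GHS inequality then gives

$$M^2\le2\chi_\beta hM,\qquad{\rm Var}(\bar\xi\mid m,h)\le2\chi_\beta/\beta.\tag{4.11}$$

*The local susceptibility is bounded.* By (4.7), the bounds (4.11) apply with $\theta=q$. Equations (4.9), (4.10) and (4.3) give $\mathbb E\langle hM\rangle\le p\kappa JQ_0$. Hence

$$Q_0=\mathbb E\langle\bar\xi^{\,2}\rangle\le2p\kappa J\chi_\beta Q_0+2\chi_\beta/\beta,$$

and so $\beta Q_0\le4\chi_\beta$. Consequently $\|W^0\|_1\le4pJ^2\chi_\beta$, and (4.11) applies with $\theta=|m|^2$ as well.

*The overlap vanishes.* Put $P=\langle m\otimes m\rangle$ and $b=\langle Mm\rangle$. Taking for $\Psi$ a chain of overlaps, we find from (4.10) that, for $n\ge0$,

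$$\mathbb E\,{\rm tr}P^{n+2}=\mathbb E\,b\cdot P^nb,\qquad\mathbb E\big\langle(\bar\xi^{\,2}-Q_0)\,m\cdot P^{n+1}m\big\rangle=0.$$

By polynomial approximation we may replace $P^n$ by $(P+\eta)^{-1}$ with $\eta>0$. The Cauchy–Schwarz inequality gives $b\cdot(P+\eta)^{-1}b\le\langle M^2\rangle$. Letting $\eta\to0$, we obtain

$$\mathbb E\langle|m|^2\rangle\le\mathbb E\langle M^2\rangle,\qquad\mathbb E\langle\bar\xi^{\,2}|m|^2\rangle=Q_0\,\mathbb E\langle|m|^2\rangle.$$

The subtracted term in (4.9) has mean $r\ge0$. Therefore

$$\mathbb E\langle|m|^2\rangle\le2\chi_\beta\,p\beta J^2Q_0\,\mathbb E\langle|m|^2\rangle\le8p(J\chi_\beta)^2\,\mathbb E\langle|m|^2\rangle.$$

For small $c_p$ this forces $m=0$. At every regular point, then, $R_{12}\to0$ and

$$Q=G[K_x+pJ^2Q^{p-1}].$$

*The physical bath is regular.* Let $Q,Q'$ belong to regular points $x,x'$. The susceptibility is at most $2\chi_\beta$ on the segment joining the two effective kernels. By (3.1),

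$$\|Q-Q'\|_1\le4\chi_\beta^2\big(\|K_x-K_{x'}\|_1+p(p-1)J^2\|Q-Q'\|_1\big).$$

The last term can be absorbed on the left. So each $\partial_nf$ has a limit as regular points tend to $0$. Applying (T) to the $n$-th coordinate vector and to its negative shows that $0$ is regular. Every subsequence thus has a further subsequence along which $\mathcal O_N\to0$. This proves Result 1(a).

### 4.5 The glassy phase

Now let $J>0$ be arbitrary. Fix $\tau$ and an interval $\Lambda$ containing $0$ and $\tau$, take $\beta>2|\Lambda|$, and consider a regular point. We use the form $\theta=q$ of (4.8). Neither $W$ nor a static field of either sign can lower an even correlation. Hence $Q(\tau)\ge G^\Lambda_{(1-\epsilon)\alpha,0}(\tau)$, where the superscript indicates the chain on $\Lambda$. By (4.6),

$$Q_0\ge q\ge G^\Lambda_{(1-\epsilon)\alpha,0}(\tau)-C_p(J\tau)^{-2/p}.\tag{4.12}$$

We can also keep part of $W$. Let

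$$\tau_0=1/(4\Delta),\qquad w=\min\{1,\;pJ^2(2^{1-p}-4^{1-p})\}.$$

For $|\tau|\le\tau_0$ we have $Q\ge1/2$. So either $q\ge1/4$, or $W\ge w$ on this range. Thus

$$Q_0\ge\min\big\{\tfrac14,\;G^\Lambda_{(1-\epsilon)\alpha,w}(\tau)-C_p(J\tau)^{-2/p}\big\}.\tag{4.13}$$

To transfer these bounds to $x=0$, approximate the constant $2/\beta^2$ in $L^1$ by a finite sum $\sum a_nK_n$. Then $\sum a_n\partial_nf_N$ approximates $\mathbb E\langle R_{11}\rangle$, uniformly in $N$ and $x$. By (T), both right sides are lower bounds for $\liminf_N\mathbb E\langle R_{11}\rangle$ in the original model.

The time dependence of the overlaps was controlled in Section 4.1 without assuming regularity. At $x=0$, Eq. (4.2) with all $y_l=\bar\sigma$ therefore gives

$$\beta J\,\mathbb E\langle R_{11}^p-R_{12}^p\rangle\le\kappa+o(1).$$

Using $R_{12}^2\ge R_{12}^p$ and Jensen's inequality, we get

$$\mathcal O_N\ge(\mathbb E\langle R_{11}\rangle)^p-\frac{\kappa}{\beta J}-o(1).$$

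We now let $N\to\infty$, $\epsilon\to0$, $\beta\to\infty$ and $\Lambda\to\mathbb R$, in that order. Equation (4.12) gives Result 1(b). Parts (a) and (b), with $\chi_\beta\to\chi$, imply (2.3).

Equation (4.13), with $\tau=n\tau_0\to\infty$, gives in addition

$$\mathcal O^{1/p}\ge\min\big\{\tfrac14,\;\inf_nG_{\alpha,w}(n\tau_0)\big\}.\tag{4.14}$$

## 5. The quantum phase transition

Let $s\le1$. For $\alpha<\alpha_c$, Eqs. (2.3) and (3.10) give $J_->0$. In fact $\sup_\beta\chi_\beta<\infty$ there, so for small $J$ there is no glassy order at any temperature.

For $\alpha>\alpha_c$, letting $\tau\to\infty$ in Result 1(b) gives

$$\mathcal O\ge q_{\rm loc}^p>0\qquad\text{for every }J>0.$$

The order parameter thus jumps as soon as the interactions are switched on.

At and just below $\alpha_c$ we combine (4.14) with (3.8). The system is glassy whenever $\alpha+w/C>\alpha_c$. Since $w$ is nondecreasing in $J$, and proportional to $J^2$ for small $J$,

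$$J_+\le C(\alpha_c-\alpha)^{1/2}.$$

This proves Result 2(a) and shows that $J_+=0$ at $\alpha_c$ itself.

Sharper bounds follow by relating $A$ to $\chi$. By definition, $G(\tau)\le(A/\tau)^{2/p}$. Put $A_1=\max(A,3)$ and split the integral in (3.3) at $L/2$. For $L\ge2$ this gives

$$\varphi_L\le C(A_1/L)^{2/p}\times\begin{cases}\ln L,&s=1,\\ L^{1-s},&s<1.\end{cases}$$

If $\varphi_L\le1/2$, Eq. (3.4) gives

$$\chi\le CA_1^{2/p}L^{1-2/p}.\tag{5.1}$$

*The Ohmic case*

Take $L=\lambda A_1(\ln A_1)^{p/2}$. For a large constant $\lambda$ we have $\varphi_L\le1/2$, so

$$\chi\le CA_1(\ln A_1)^{p/2-1}.$$

Near $\alpha_c$ the susceptibility is large, by (3.10). Hence $A=A_1\ge c\chi/(\ln\chi)^{p/2-1}$, and (2.3) gives Result 2(b).

The glass therefore appears when $J$ reaches the Kondo scale $1/\chi$ of one spin, within a factor of order $\sqrt{\ln\chi}$ for $p=3$. By (3.10), $J_+$ vanishes at least linearly in $\alpha_c-\alpha$, up to a logarithmic factor.

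*The subOhmic case*

For $s>(p-2)/(p-1)$, the exponent $s-1+2/p$ is positive. Choose $L$ by $L^{s-1+2/p}=\lambda A_1^{2/p}$ with $\lambda$ large. Then $\varphi_L\le1/2$, and (5.1) gives

$$\chi\le CL^s\le CA_1^{1/\zeta}.$$

Near $\alpha_c$, Eqs. (2.3) and (3.10) yield $J_+\le C\chi^{-\zeta}\le C(\alpha_c-\alpha)^\zeta$. This is Result 2(c).

For $p=3$ a square-root law is thus impossible when $s>1/2$. The range that remains open to it, $s\le1/2$, contains the one in which Ref. [7] found that law for spherical spins.

*The superOhmic case*

For $s>1$ we have $\alpha_c=\infty$, so $\chi$ is finite for every $\alpha$ by (3.10). Also $G(\tau)\ge e^{-2\Delta|\tau|}$. Equation (2.3) gives $0<J_-\le J_+\le C\Delta$, with $C$ depending only on $p$. Both phases exist at every coupling to the bath.

## 6. Conclusions

We have shown that, for discrete spins and every $p\ge3$, the zero-temperature glass boundary meets the axis $J=0$ exactly at the localization transition of one TLS. This holds for Ohmic and subOhmic baths at any tunneling amplitude. It confirms, in equilibrium, the picture proposed in Ref. [7], including the Ohmic case that the spherical model does not reproduce. In that case we have also determined the threshold up to a power of a logarithm.

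Three questions are not settled here. We have not proved that $J_-=J_+$. For subOhmic baths our upper and lower bounds on the threshold do not match, so the exponents in Result 2 are one-sided. Finally, the results concern Gibbs states, with $N\to\infty$ taken before $\beta\to\infty$. They do not determine the dynamic transition or the aging regime studied in Ref. [7].

## References

1. A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg and W. Zwerger, Rev. Mod. Phys. **59**, 1 (1987).
2. S. Chakravarty, Phys. Rev. Lett. **49**, 681 (1982); A. J. Bray and M. A. Moore, Phys. Rev. Lett. **49**, 1545 (1982).
3. H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); H. Spohn, Commun. Math. Phys. **123**, 277 (1989).
4. D. Hasler, B. Hinrichs and O. Siebert, *Correlation bound for a one-dimensional continuous long-range Ising model*, arXiv:2104.03013.
5. V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, *On the Ising phase transition in the infrared-divergent spin boson model*, arXiv:2501.19362, Theorem 4.1.
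6. D. Bhattacharya, *Universal critical jump for inverse-square Ising ferromagnets*, arXiv:2610.36131.
7. L. F. Cugliandolo, D. R. Grempel, G. Lozano, H. Lozza and C. A. da Silva Santos, *Dissipative effects on quantum glassy systems*, cond-mat/0110497.
8. L. F. Cugliandolo, D. R. Grempel, G. Lozano and H. Lozza, *Effects of dissipation on disordered quantum spin models*, cond-mat/0312064.
9. C. Manai and S. Warzel, *A Parisi formula for quantum spin glasses*, arXiv:2403.06155.
10. H. Leschke, C. Manai, R. Ruder and S. Warzel, *Existence of replica-symmetry breaking in quantum glasses*, arXiv:2106.00500.
11. C. Manai and S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177.
12. A. J. Bray and M. A. Moore, J. Phys. C **13**, L655 (1980).
13. D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013), Chapter 1.
14. H.-B. Chen, *On the self-overlap in vector spin glasses* (2023).
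15. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
16. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
17. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987); H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).
18. D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968); R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970); J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980). The stated form of the Simon–Lieb inequality follows by splitting the random-current backbone at its first exit from $S$, as in the second paper of Ref. [17].
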